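# On the growth of local times after the cover time: optimal rates for resistance spaces and the Brownian continuum random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andriopoulos, Croydon, Margarint and Ménard proved that the local times of Brownian motion on the Brownian continuum random tree (CRT) are positive everywhere immediately after the cover time. They conjectured the same for resistance spaces in general. We find the optimal rate in this statement. Consider any compact resistance space with continuous local times, normalised to have unit mass and unit maximal mean cover time. The mean time from the cover time until all local times reach $\ell$ is then at most $C/\log(1/\ell)$, with $C$ universal, and this order is attained on an interval. Consequently, the worst-case ratio of the $\delta$-blanket time to the cover time exceeds one by a term of exact order $1/\log(1/\delta)$. On the Brownian CRT, the annealed mean delay is asymptotic to a constant multiple of $\ell^{(\sqrt{17}-3)/2}$.

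## 1. Introduction

A process that has visited every point of its state space may have spent very little time near some of them. This is an obstacle to proving scaling limits for cover times. Convergence of local times controls the time at which they all reach a level $\ell>0$, and one must then show that this time is close to the cover time when $\ell$ is small. The issue was identified by Croydon [Cr, Remark 7.4]. It was resolved for the Brownian CRT by Andriopoulos, Croydon, Margarint and Ménard [ACMM, Theorem 1.1], whose result has since been applied to high-dimensional critical percolation [CCF]. Their proof uses the self-similarity of the CRT and gives no rate. Its extension to general resistance spaces is Problem 1 of [ACMM].

For finite graphs, the same issue arises for the blanket time of Winkler and Zuckerman [WZ]. Ding, Lee and Peres [DLP] showed that mean blanket and cover times agree up to a constant factor. Zhai [Zh] obtained precise estimates in the regime where the cover time concentrates, which excludes low-dimensional examples such as the CRT. More recently, Holmes and Peres [HP] showed that the mean time needed to reach level $\ell$ everywhere, divided by $\ell$, is decreasing. Here we determine how large the delay between the cover time and that time can be, over all spaces at once, and we find its exact order on the CRT.

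Let $(K,R)$ be a compact resistance metric space with at least two points, and let $\mu$ be a Borel probability measure of full support on $K$. Write $(X,(P_x)_{x\in K})$ for the associated process [Ki, CHK], which may have jumps. We assume only that its local times $L_t(y)$, the occupation densities with respect to $\mu$, are jointly continuous. This covers the class $\check{\mathbb F}_c$ of [ACMM], after normalising the mass, and every finite irreducible reversible continuous-time Markov chain. Set
$$\tau_{\rm cov}:=\inf\{t:X_{[0,t]}=K\},\qquad \tau_\ell:=\inf\{t:\min_KL_t\ge\ell\},\qquad t_{\rm cov}:=\sup_xE_x\tau_{\rm cov}.$$
We check in Section 5 that $\tau_{\rm cov}\le\tau_\ell$ and $t_{\rm cov}<\infty$.

**Theorem 1.1.** *(a) There is a universal constant $C$ such that, for every space as above, every $x\in K$ and every $0<\ell\le t_{\rm cov}/2$,*
$$E_x(\tau_\ell-\tau_{\rm cov})\le\frac{C\,t_{\rm cov}}{\log(t_{\rm cov}/\ell)}.$$
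*(b) For reflected Brownian motion on $[0,1]$, there is a $c>0$ such that $E_x(\tau_\ell-\tau_{\rm cov})\ge c/\log(1/\ell)$ for all $x$ and all small $\ell$.*

Letting $\ell\downarrow0$ in (a) gives $\tau_{\rm cov}=\inf\{t:L_t(y)>0\ \forall y\in K\}$ almost surely. Thus the theorem and the conjecture of [ACMM] are its qualitative case.

The proof takes place on a finite network, where we close the path of the walk into a loop. Looking backwards from any time on the loop, some vertex is the last to be covered, and we call it the *target*. Each change of target from $b$ to $a$ cuts out a minimal covering segment, or *window*. Reversibility shows that all windows together, weighted by $R(a,b)$, have mass at most two. Suppose the loop leaves behind a point of small local time. Except on a negligible event, the target must come close to that point and later travel far away. Most of the scales it crosses contribute a fixed amount to a sum over windows, and this gives the logarithm.

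To control the set of points with small local time, we use the fact that covering forces an associated Gaussian free field to have constant sign. This is due to Zhai [Zh] and Lupu [Lu]. Our proof of the form we need follows the random current argument of Lupu and Werner [LW]. Points of small local time have been compared with near-minima of the free field in particular geometries before; see [AB, CLS]. The logarithmic rate is the analogue of Peres' bound for points of increase of one-dimensional random walks [Pe].

A first consequence concerns the blanket time
$$\tau_{\rm bl}(\delta):=\inf\{t>0:\min_KL_t\ge\delta t\},\qquad t_{\rm bl}(\delta):=\sup_xE_x\tau_{\rm bl}(\delta).$$
It gives the behaviour of the best constant in the comparison of [DLP] for small $\delta$, in continuous time.

**Corollary 1.2.** *There are universal constants $c,C,\delta_0>0$ such that, for $\delta\le\delta_0$,*
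$$1+\frac c{\log(1/\delta)}\le\sup_{(K,R,\mu)}\frac{t_{\rm bl}(\delta)}{t_{\rm cov}}\le1+\frac C{\log(1/\delta)}.$$

On the Brownian CRT the delay is far shorter than in the worst case. Write $\mathbb E^{\mathcal T}$ for the annealed expectation for Brownian motion on the CRT, started from the root.

**Theorem 1.3.** *There is a constant $c_*\in(0,\infty)$ such that*
$$\mathbb E^{\mathcal T}(\tau_\ell-\tau_{\rm cov})\sim c_*\,\ell^{(\sqrt{17}-3)/2}\qquad\text{as }\ell\downarrow0.$$

**Example: the directed cycle.** Reversibility cannot be dropped from Theorem 1.1. Let a chain move around a directed $n$-cycle at rate $n$, with $\mu$ uniform. Its mean cover time is $1-1/n$, and each visit contributes an independent unit exponential local time. Hence $\tau_\ell\to\infty$ in probability as $n\to\infty$, for every fixed $\ell>0$.

Two questions are not answered here.

**Problem 1.** When $t_{\rm cov}=1$ and $t\le 1$, is $P_x(\tau_\ell-\tau_{\rm cov}>t)\le C\log(2/t)/\log(1/\ell)$? Theorem 1.1 gives this with $1/t$ in place of $\log(2/t)$.

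**Problem 2.** What replaces the exponent of Theorem 1.3 on the Sierpiński gasket?

Section 2 states the main estimate for finite networks and develops its Gaussian input. Windows are introduced in Section 3, and the estimate is proved in Section 4. Section 5 deduces Theorem 1.1 and Corollary 1.2, and Section 6 treats the CRT. The letters $c,C$ denote positive universal constants that may vary between occurrences.

## 2. Random walks on finite networks

In this section we formulate the finite version of Theorem 1.1(a). We then show that, for a covering path, the points of small local time usually form a few small clusters.

### 2.1. Definition and basic properties

Let $V$ be a finite connected network with at least two vertices, conductances $c_{xy}$ and effective resistance $R$. Put $c_x:=\sum_yc_{xy}$. In Sections 2–4, $X$ jumps from $x$ to $y$ at rate $c_{xy}$, and $L_t(y)$ is the time spent at $y$. Let $T_y$ be the hitting time of $y$, and let $\sigma_y(v):=\inf\{t:L_t(y)>v\}$.

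We use the standard relations
$$G^a(x,y):=E_xL_{T_a}(y)=\frac{R(a,x)+R(a,y)-R(x,y)}2\le R(a,x),\qquad P_x(T_y<T_a)\le\frac{R(a,x)}{R(a,y)}.\tag{2.1}$$
Under $P_y$, the variable $L_{T_a}(y)$ is exponential with mean $R(a,y)$. Since $L_t(y)-L_t(a)+G^a(X_t,y)$ is a martingale, we also have, for stopping times $T$,
$$E_xL_T(y)\le E_xL_T(a)+R(a,y),\qquad E_yL_{\sigma_y(v)}(a)=v.\tag{2.2}$$

A finite path $\omega$ consists of vertices $y_0,\dots,y_k$ and holding times $t_0,\dots,t_k$. Its local time field is denoted by $L_\omega$. The measure
$$\mathsf m_{xy}:=\int_0^\infty P_x\big(X|_{[0,\sigma_y(v)]}\in\cdot\big)\,dv$$
on paths from $x$ to $y$ is given in these coordinates by
$$\prod_{j=1}^kc_{y_{j-1}y_j}\prod_{j=0}^ke^{-c_{y_j}t_j}\,dt_j.\tag{2.3}$$
In particular, time reversal maps $\mathsf m_{xy}$ to $\mathsf m_{yx}$.

Let $\phi$ be the Gaussian free field, normalised by $E(\phi_x-\phi_y)^2=R(x,y)/2$, and put $\operatorname{osc}_B\phi:=\max_B\phi-\min_B\phi$. Suppose $\phi$ is pinned at $y$ and independent of $X$. The generalised second Ray–Knight theorem [EKMRS] states that, under $P_y$,
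$$L_{\sigma_y(v)}+\phi^2\overset{d}{=}(\phi+\sqrt v)^2.\tag{2.4}$$
Consider the event that the minimum of either side over $B$ is below $9v/16$. This gives, for $y\in B$ and any $x$,
$$P_x\big(\min_BL_{\sigma_y(v)}<v/2\big)\le2P\big(\operatorname{osc}_B\phi>\sqrt v/4\big).\tag{2.5}$$

The following normalisation is in force until the end of Section 4.

**Assumption 1.** $\max_{x,y}R(x,y)\le1$ and $E\operatorname{osc}_V\phi\le1$.

By (2.5) and Gaussian concentration,
$$P_x\big(\min_VL_{\sigma_y(v)}<1\big)\le Ce^{-cv},\qquad E_xL_{\tau_1}(y)=\mathsf m_{xy}\big(\min_VL<1\big)\le C.\tag{2.6}$$
Our main estimate bounds the mean local time accumulated at $\rho'$ between $\tau_{\rm cov}$ and $\tau_\ell$ by the walk from $\rho$.

**Proposition 2.1.** *For all $\rho,\rho'\in V$ and $0<\ell\le1/2$,*
$$\mathsf m_{\rho\rho'}\big(0<\min_VL<\ell\big)\le C/\log(1/\ell).$$

By (2.6), we may suppose throughout that $\ell$ is smaller than a suitable universal constant.

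### 2.2. An isomorphism inequality for covering paths

Let $\mathcal E(\varphi):=\sum_{\{u,v\}}c_{uv}(\varphi_u-\varphi_v)^2$.

**Lemma 2.2.** *For bounded measurable $F\ge0$,*
$$\int\mathsf m_{xy}(d\omega)\mathbf 1_{\{L_\omega>0\}}\int_{\mathbb R^V}e^{-\mathcal E(\varphi)}F(\varphi^2+L_\omega)\,d\varphi\le4\int_{(0,\infty)^V}\psi_x\psi_ye^{-\mathcal E(\psi)}F(\psi^2)\,d\psi.$$

*Proof.* Attach a number $z_e\in[0,1)$ to each edge, and set
$$\mathcal E_z(\varphi):=\sum_uc_u\varphi_u^2-2\sum_{e=\{u,v\}}z_ec_e\varphi_u\varphi_v.$$
Let $N_e(\omega)$ count the crossings of $e$. Dynkin's isomorphism [Dy] reads
$$\int\mathsf m_{xy}(d\omega)z^{N(\omega)}\int e^{-\mathcal E_z(\varphi)}F(\varphi^2+L_\omega)\,d\varphi=2\int\psi_x\psi_ye^{-\mathcal E_z(\psi)}F(\psi^2)\,d\psi.$$
For exponential $F$, this is just the path expansion of the covariance matrix.

Now expand in $z$ and sum over the signs of the fields. Put $\beta_e:=2c_e\psi_u\psi_v$ for $e=\{u,v\}$. The right-hand side becomes
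$$2^{|V|+1}\int_{(0,\infty)^V}\psi_x\psi_yF(\psi^2)e^{-\sum_uc_u\psi_u^2}\sum_n\prod_e\frac{(z_e\beta_e)^{n_e}}{n_e!}\,d\psi,$$
where $n$ ranges over edge multiplicities whose set of odd-degree vertices is $\{x\}\triangle\{y\}$. The left-hand side is likewise a power series with non-negative coefficients.

On both sides, add up the coefficients of those monomials whose support is a connected spanning subgraph. On the left, this retains every term coming from a path with $L_\omega>0$. It therefore suffices to show that
$$\sum_{n\text{ connected, spanning}}\ \prod_e\frac{\beta_e^{n_e}}{n_e!}\le2^{1-|V|}e^{\sum_e\beta_e}.$$

Split the weight of each edge with $n_e=0$ as $e^{-\beta_e}+(1-e^{-\beta_e})$. Let $\Gamma$ consist of the support of $n$ and the edges taking the second summand. An edge of $\Gamma$ then has total weight $\sinh\beta_e$ for either parity of $n_e$. A connected spanning $\Gamma$ carries $2^{|\Gamma|-|V|+1}$ admissible parity patterns. Hence the sum is at most
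$$2^{1-|V|}\prod_e(2\sinh\beta_e+e^{-\beta_e})=2^{1-|V|}e^{\sum_e\beta_e}.\qquad\square$$

For a path $\omega$ and a set $A\subseteq V$, define
$$S(\omega):=\{x\in V:L_\omega(x)<\ell\},\qquad\Xi(A):=\frac1{2\sqrt\ell}\,E\operatorname{Leb}\Big(\bigcup_{x\in A}[\phi_x-\sqrt\ell,\phi_x+\sqrt\ell]\Big).$$
Informally, $\Xi(A)$ counts the points of $A$ that $\phi$ can distinguish at resolution $\sqrt\ell$.

**Lemma 2.3.** $\int\Xi(S(\omega))\mathbf 1_{\{L_\omega>0\}}\,\mathsf m_{xy}(d\omega)\le C$.

*Proof.* Up to a constant factor, $e^{-\mathcal E(\varphi)}d\varphi$ is the distribution of $\phi+h$, with $h$ distributed according to Lebesgue measure. Cancel this factor in Lemma 2.2, and take $F(f)=\mathbf 1_{\{\min f\le2\ell\}}$. The inner integral on the left is at least $2\sqrt\ell\,\Xi(S(\omega))$. On the right, $h$ is confined to an interval of length $\sqrt{2\ell}$, on which $\psi\le\sqrt{2\ell}+\operatorname{osc}_V\phi$. Finally, $E(\operatorname{osc}_V\phi)^2\le C$. $\square$

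### 2.3. Sets on which $\Xi$ is small

**Lemma 2.4.** *Suppose $\Xi(A)\le k$ for an integer $k\ge1$. Then $A$ is a union of at most $2k$ sets $B$, each having a centre $y\in B$, such that*
$$\max_{x\in B}R(x,y)\le8k^2\ell,\qquad E\operatorname{osc}_B\phi\le64k^2\sqrt\ell.$$

*Proof.* Put $d(x,y):=\|\phi_x-\phi_y\|_2$ and $D:=2k\sqrt\ell$. The intervals belonging to $x$ and $y$ in the definition of $\Xi$ have mean overlap at most $2\ell/d(x,y)$. If $A$ contained $2k$ points at mutual distances above $D$, Bonferroni's inequality would give
$$\Xi(A)\ge2k-\tbinom{2k}2\sqrt\ell/D>k.$$
So $A$ is covered by at most $2k$ balls of $d$-radius $D$ with centres in $A$.

Let $B$ be the part of $A$ in one such ball. Enumerate $B$ starting from its centre $y$, and let $M_j$ be the maximum of $\phi_x-\phi_y$ over the first $j$ points. Then $EM_1=0$ and $0\le EM_{j+1}-EM_j\le D$. The Gaussian Poincaré inequality gives $\operatorname{Var}M_j\le D^2$.

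Suppose that $EM_{|B|}\ge16kD$. For each $i=1,\dots,2k$, some $j$ then has $EM_j\in[8iD,8iD+D]$. With probability at least $3/4$, the interval of radius $\sqrt\ell$ around this $M_j$ lies in $(8iD-4D,8iD+4D)$. These latter intervals are disjoint, so $\Xi(B)\ge3k/2$, a contradiction. Hence $E\operatorname{osc}_B\phi=2EM_{|B|}\le32kD$. $\square$

## 3. A window decomposition for loops

Here we close the path into a loop and describe how to cut that loop at a window. The two main tools are the bound on the mass of windows (Lemma 3.3) and the cutting formula (Lemma 3.4).

### 3.1. Closing the path

Fix $\rho,\rho'\in V$, and set
$$r:=\ell^{1/50},\qquad n:=\lfloor\log(1/r)/1200\rfloor.$$
Form $V^*:=V\cup\{o\}$ by adding a vertex $o$ with conductances $c_{ou}:=r(\mathbf 1_{\{u=\rho\}}+\mathbf 1_{\{u=\rho'\}})$.

In Sections 3 and 4, the symbols $R$, $P_x$ and $\mathsf m$ refer to $V^*$, and $\mathsf m^V$ denotes the original path measure. We leave $\phi$, $\Xi$ and $S(\omega)\subseteq V$ unchanged, and $\tau_\ell$ still concerns the minimum over $V$. Resistances within $V$ have not increased. By the Sudakov–Fernique inequality, neither has the mean oscillation of the free field on any subset of $V$. Thus (2.6) remains valid for $y\in V$. Note also that $R(o,u)\ge1/(2r)$ for $u\in V$.

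Let $\gamma$ be the walk from $o$, run until it first returns to $o$. By (2.3), the law of its part in $V$ dominates $\frac r2e^{-r(L(\rho)+L(\rho'))}\mathsf m^V_{\rho\rho'}$. Define
$$\mathcal B:=\{L_\gamma>0,\ S(\gamma)\neq\emptyset,\ \Xi(S(\gamma))\le n\}.$$
Lemma 2.3 controls the covering paths with $\Xi(S)>n$. The first bound in (2.6) and time reversal control the paths with $\min_VL<\ell$ and $L(\rho)\vee L(\rho')>1/r$. Consequently,
$$\mathsf m^V_{\rho\rho'}\big(0<\min_VL<\ell\big)\le\frac Cn+Ce^{-c/r}+\frac{2e^2}rP(\mathcal B).\tag{3.1}$$

**Lemma 3.1.** *Suppose $\Xi(A)\le k$ for an integer $1\le k\le2r^{-3}$. Then $A$ is a union of at most $2k$ sets $B$, called clusters, with centres $y\in B$ such that*
$$\max_{x\in B}R(x,y)\le r^{10},\qquad P_y\big(\min_BL_{\sigma_y(r^{10})}<\ell\big)\le r^{10}.\tag{3.2}$$
*Moreover, if $x\in B$ and $R(a,y)\ge r/2$, then*
$$P_x\big(\min_BL_{T_a}<\ell\big)\le5r^9.\tag{3.3}$$

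*Proof.* Lemma 2.4 provides sets of radius at most $32r^{44}$ and mean oscillation at most $256r^{19}$. So (3.2) follows from (2.5) and Markov's inequality.

By (2.1), the walk from $x$ hits $a$ before $y$ with probability at most $2r^9$. From $y$, it hits $a$ before $\sigma_y(r^{10})$ with probability at most $2r^9$. Together with (3.2), these bounds give (3.3). $\square$

For $a\ne b$, let $Q_{ba}$ be the law of $X|_{[0,T_a)}$ under $P_b$, and put $w(a,b):=R(a,b)$. Let $Q_{aa}:=\sum_uc_{au}Q_{ua}$ be the excursion measure at $a$, and put $w(a,a):=1$. In both cases,
$$Q_{ba}(y\text{ is visited})\le w(a,b)/R(a,y).\tag{3.4}$$
Let $\mathcal D(a,A)$ be the set of paths for which some $x\in A$ with $R(a,x)>r$ has local time in $(0,\ell)$.

**Lemma 3.2.** *For $a\in V$, $b\in V^*$ and $A\subseteq V$,*
$$Q_{ba}(\mathcal D(a,A))\le w(a,b)\big(80r^5+e^{C/r}\mathbf 1_{\{\Xi(A)>r^{-3}\}}\big).$$

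*Proof.* If $\Xi(A)\le r^{-3}$, cover $A$ by at most $4r^{-3}$ clusters. Only those whose centre satisfies $R(a,y)\ge r/2$ matter. From any point of such a cluster, $y$ is hit before $a$ with probability at least $1/2$. By (3.4), the paths that visit the cluster thus have mass at most $4w(a,b)/r$. Apply (3.3) at the first visit, and sum over clusters.

In general, Sudakov's minoration and Assumption 1 show that $V$ is covered by $e^{C/r}$ balls of radius $r/4$. As above, each ball containing a point further than $r$ from $a$ is visited by paths of mass at most $Cw(a,b)/r$. $\square$

### 3.2. Windows

Fix thresholds $\lambda:V^*\to(0,\ell]$. A *window from $a$ to $b$* is a path from $a$ to $b$ whose local time equals $\lambda$ on $\{a,b\}$ and exceeds $\lambda$ elsewhere. We allow $a=b$.

Define a measure $\nu_{ab}$ on these windows by (2.3), omitting the differentials of the holding times that the constraints determine. If $a\ne b$, we omit $dt_0$ and $dt_k$. If $a=b$, we omit one of the two, and the choice does not affect the measure. Time reversal maps $\nu_{ab}$ to $\nu_{ba}$.

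Let $T$ be the first time at which $L_T\ge\lambda$. Let $\omega^*$ be the shortest terminal segment of $X|_{[0,T]}$ whose local time is still at least $\lambda$.

**Lemma 3.3.** *If $f\ge0$ is invariant under time reversal, then*
$$\sum_{a,b}w(a,b)\,\nu_{ab}(f)\le2E_\rho f(\omega^*).\tag{3.5}$$
*Moreover, with $\bar R:=R\wedge1$,*
$$\sum_{a\ne b}\bar R(a,b)\,\nu_{ab}(1)\le Cr.\tag{3.6}$$

*Proof.* The law of $X|_{[0,T]}$ is given by (2.3) with the last differential omitted. Almost surely, $\omega^*$ is a window, say from $a$ to $b$. If $a\ne b$, it is preceded by a path from $\rho$ to $a$ that avoids $b$, and such paths have $\mathsf m_{\rho a}$-mass $G^b(\rho,a)$. If $a=b$, it is preceded by the walk up to $T_b$, which has mass one. Conversely, each such concatenation ends at $T$ and has the given window as its $\omega^*$. Hence
$$E_\rho f(\omega^*)=\sum_{a\ne b}G^b(\rho,a)\,\nu_{ab}(f)+\sum_b\nu_{bb}(f).$$
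Since $G^b(\rho,a)+G^a(\rho,b)=R(a,b)$, symmetrising in $a$ and $b$ gives (3.5).

The terms of (3.6) with $o\in\{a,b\}$ have $\bar R\le2rR$, so they contribute at most $4r$. By (3.5), the other terms contribute at most $2P_\rho(X_T\ne o)$. If $X_T\ne o$, the walk jumps to $o$ before $\tau_\ell$. The mean number of such jumps is $rE_\rho(L_{\tau_\ell}(\rho)+L_{\tau_\ell}(\rho'))$, which is at most $Cr$ by (2.6). $\square$

Now suppose that $L_\gamma>\lambda$. Let $p$ be the duration of $\gamma$, and extend $\gamma$ periodically to $\mathbb R$, so that it arrives at $o$ at the times in $p\mathbb Z$. We discard the null event that a sum of holding times at some vertex $y$ equals $\lambda_y$.

Let $s_y(t)$ be the largest $s$ such that $\gamma|_{[s,t]}$ spends time $\lambda_y$ at $y$. Then $t-p<s_y(t)<t$ and $\gamma(s_y(t))=y$. The minimum $s(t):=\min_ys_y(t)$ is therefore attained at a unique vertex $\zeta(t)$, which we call the *target*. Since $o$ is visited once per period, $\zeta(0)=\zeta(p)=o$.

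Each $s_y$ is non-decreasing and right-continuous, and it moves only while $\gamma$ is at $y$. So $\zeta$ is a right-continuous step function that can leave $b$ only while $\gamma$ is at $b$. It changes from $b$ to $a$ when $s_b$ jumps over $s_a$, passing from the end of one holding interval at $b$ to the start of the next. Outside the discarded event, $\zeta$ and $\gamma$ never jump simultaneously.

Call $t\in(0,p)$ a *departure* if $\gamma(t-)=\zeta(t-)$ and $\gamma(t)\ne\zeta(t)$. At a departure, write $b=\zeta(t-)$ and $a=\zeta(t)$. Either the target changes, so that $a\ne b$, or the walk jumps away from its target, so that $a=b$. In both cases,
$$\omega_t:=\gamma|_{[s(t),t]}$$
is a window from $a$ to $b$. Let $\eta_t:=\gamma|_{[t,s(t)+p]}$ be the rest of the loop.

Write $\mathsf n_{ba}$ for the image of $Q_{ba}\otimes\mathsf m_{aa}$ under concatenation. If $a\ne b$, then $\mathsf n_{ba}=\mathsf m_{ba}$.

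**Lemma 3.4.** *For measurable $F\ge0$,*
$$E\Big(\mathbf 1_{\{L_\gamma>\lambda\}}\sum_{\text{departures }t}F(\omega_t,\eta_t)\Big)\le\sum_{a,b}\iint F(\omega,\eta)\,\nu_{ab}(d\omega)\,\mathsf n_{ba}(d\eta).$$

*Proof.* The map $(\gamma,t)\mapsto(\omega_t,\eta_t)$ is injective. Indeed, we recover $(\gamma,t)$ by gluing the two paths into a cycle and rooting it at its unique arrival at $o$.

Fix the sequence of vertices of $\gamma$ and the holding intervals at which it is cut. A holding time that is split becomes the sum of a part in $\omega_t$ and a part in $\eta_t$. The part in $\omega_t$ equals the threshold minus the other holding times of $\omega_t$ at that vertex, and the part in $\eta_t$ is a free coordinate. This change of variables is triangular with unit Jacobian. The conductances and exponential factors in the density of $\gamma$ split into those of the two paths. So the map preserves measure onto its image. $\square$

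### 3.3. Choice of thresholds

Lemma 3.2 is useful for a window $\omega$ only if $\Xi(S(\omega))$ is not too large. We arrange this by choosing the thresholds at random. For non-empty $B\subseteq V$, set
$$\Pi(B):=\frac r{2\sqrt\ell}\int_{\mathbb R}P\big(\{x\in V:|\phi_x+h|\le\sqrt\ell\}=B\big)\,dh.$$
Then $\sum_{B:B\cap A\ne\emptyset}\Pi(B)=r\,\Xi(A)$ for every $A\subseteq V$. Select each $B$ with probability $1-e^{-\Pi(B)}$, independently of everything else, and let $W$ be the union of the selected sets. Thus
$$P(W\cap A=\emptyset)=e^{-r\Xi(A)}.\tag{3.7}$$
Fix $\varepsilon\in(0,\ell)$. From now on, take $\lambda=\ell$ on $W$ and $\lambda=\varepsilon$ on $V^*\setminus W$.

**Lemma 3.5.** *With the expectation taken over $W$,*
$$E\sum_{a,b}w(a,b)\int e^{r\Xi(S(\omega))/2}\,\nu_{ab}(d\omega)\le8.$$

*Proof.* By (3.5), it suffices to show that $Ee^{r\Xi(S(\omega^*))/2}\le4$ for almost every fixed trajectory $X$. We find $\omega^*$ by exploring $W$ in two stages.

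First, consider the vertices of $V$ that have not reached level $\ell$ by the time all of $V^*$ has reached level $\varepsilon$. Examine them in decreasing order of the time at which they reach $\ell$, stopping if one is found to lie in $W$. This determines $T$.

Next, move the left endpoint of $[0,T]$ to the right. Examine each vertex of $V$ whose local time is about to fall below $\ell$. Stop when one lies in $W$, or when some local time is about to fall below $\varepsilon$. This determines $\omega^*$. Every vertex of $S(\omega^*)$ has now been examined and found to lie outside $W$.

To examine a vertex, we reveal one at a time the status of the unrevealed sets containing it, until its membership of $W$ is decided. In total, at most two selected sets are revealed, and every set meeting $S(\omega^*)$ is revealed to be unselected.

Start a process at $1$. Multiply it by $e^{\Pi(B)/2}$ when a set $B$ is revealed to be unselected, and by $1/2$ when $B$ is revealed to be selected. With $q=e^{-\Pi(B)/2}$, the mean multiplier is $q+(1-q^2)/2\le1$. So the process is a supermartingale, and its final value is at least $e^{r\Xi(S(\omega^*))/2}/4$. $\square$

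## 4. Proof of Proposition 2.1

By (3.1), it remains to show that $P(\mathcal B)\le Cr/\log(1/r)$. Let
$$\mathcal B':=\mathcal B\cap\{L_\gamma>\lambda\}.$$
By (3.7), and since $e^{-rn}\ge1/2$,
$$P(\mathcal B,\ L_\gamma>\varepsilon)\le2P(\mathcal B').\tag{4.1}$$

For $x\in V$, let $\theta_x$ be the first visit of $\gamma$ to $x$ in $[0,p)$. Note that $\zeta(\theta_x)\in V$, because $s_x(\theta_x)<0<s_o(\theta_x)$. Let $\mathcal B_{\rm far}$ be the part of $\mathcal B'$ on which $R(x,\zeta(\theta_x))>r$ for some $x\in S(\gamma)$. Put $\mathcal B_{\rm near}:=\mathcal B'\setminus\mathcal B_{\rm far}$.

### 4.1. A point of small local time far from the target

**Lemma 4.1.** $P(\mathcal B_{\rm far})\le Cr^5$.

*Proof.* Take $x$ as in the definition of the event, and let $a=\zeta(\theta_x)$. Since $\gamma(0)=\zeta(0)$ and $x\neq a$, there is a last departure $t\le\theta_x$. Throughout $[t,\theta_x]$, the target is $a$ and the walk avoids it.

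Split $\eta_t$ at its first visit to $a$. The first part belongs to $\mathcal D(a,S(\omega_t))$, since it visits $x$ and $L_\gamma(x)<\ell$. The second part has $\min_VL<1$, and such paths have $\mathsf m_{aa}$-mass at most $C$ by (2.6). Lemmas 3.4, 3.2 and 3.5 now give
$$P(\mathcal B_{\rm far})\le C\,E\sum_{a\in V,\,b\in V^*}\int Q_{ba}\big(\mathcal D(a,S(\omega))\big)\,\nu_{ab}(d\omega)\le Cr^5+Ce^{C/r-1/(2r^2)}.\qquad\square$$

### 4.2. Counting the scales crossed by the target

**Lemma 4.2.** $P(\mathcal B_{\rm near})\le Cr/\log(1/r)$.

*Proof.* We construct a function $F$ for which the right-hand side of Lemma 3.4 is $O(r)$, while the sum over departures is at least $c\log(1/r)$ on $\mathcal B_{\rm near}$.

*Step 1: the function $F$.* For non-empty $A\subseteq V$, put
$$q_v(b,A):=P_b\big(\min_AL_{\sigma_b(v)}\ge\ell\big),$$
and put $q_v(b,\emptyset):=0$. Let $\omega$ be a window from $a$ to $b\ne a$. Define $A(\omega,\eta)$ to be the set of $x\in V$ that $\omega$ visits after its last visit to $o$ and that satisfy $L_\omega(x)+L_\eta(x)<\ell$. We claim that
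$$\int q_v\big(b,A(\omega,\eta)\big)\,\mathsf m_{ba}(d\eta)\le v.\tag{4.2}$$

By time reversal, we may take $\eta$ to be the walk from $a$ run until $\sigma_b(u)$, and integrate over $u$. The corresponding sets $A_u$ decrease in $u$. By the strong Markov property,
$$Eq_v(b,A_u)\le P(A_u\ne\emptyset,\ A_{u+v}=\emptyset).$$
For each trajectory, the event on the right holds for a set of $u$ of length at most $v$. This proves (4.2).

Set $F:=0$ if $a=b$. Otherwise, with $A=A(\omega,\eta)$ and $v_k:=2^{5-k}\bar R(a,b)$, set
$$F(\omega,\eta):=\frac{\bar R(a,b)}r\,q_r(b,A)+\sum_{k\ge0}2^{k/2}q_{v_k}(b,A).$$
By (4.2), $\int F\,d\mathsf m_{ba}\le C\bar R(a,b)$. Lemma 3.4 and (3.6) therefore yield
$$E\Big(\mathbf 1_{\{L_\gamma>\lambda\}}\sum_{\text{departures }t}F(\omega_t,\eta_t)\Big)\le Cr.\tag{4.3}$$

*Step 2: good scales.* Work on $\mathcal B_{\rm near}$. Let $t_0<\dots<t_m$ be the times in $(0,p)$ at which the target changes, from $z_i$ to $z_{i+1}$ at time $t_i$. Then $z_0=z_{m+1}=o$. The other $z_i$ lie in $V$, because the target can leave $o$ only during the initial holding interval. Write $F_i:=F(\omega_{t_i},\eta_{t_i})$. Every window visits $o$, so
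$$A_i:=A(\omega_{t_i},\eta_{t_i})=\{x'\in S(\gamma):\theta_{x'}<t_i\}.$$

Let $x$ be the first point of $S(\gamma)$ to be visited, and define $i_0$ by $t_{i_0-1}<\theta_x<t_{i_0}$. For $i\ge i_0$, put
$$H_i:=r\vee\max_{i_0\le j\le i}\bar R(x,z_j).$$
Then $H_{i_0}=r$ and $H_{m+1}=1$. For $i_0\le i\le m$, the set $A_i$ contains $x$. Each of its points is within $r$ of one of $z_{i_0},\dots,z_i$, and hence within $H_i+r$ of $x$.

Cover $S(\gamma)$ by at most $2n$ clusters $B_j$ with centres $y_j$, and put $d_j:=R(x,y_j)$. Every cluster meeting $A_i$ has $d_j\le3H_i$. Call $h\in[r,1]$ *good* if
$$D(h):=\sum_{j:\,d_j\le3h}d_j\le h/100.$$
By the choice of $n$,
$$\int_r^1\mathbf 1_{\{h\text{ is not good}\}}\frac{dh}h\le100\int_0^\infty D(h)\frac{dh}{h^2}\le600n\le\tfrac12\log(1/r).\tag{4.4}$$

*Step 3: the contribution of one change of target.* Suppose that $H_i<H_{i+1}$ and that $h\in[H_i,H_{i+1}]$ is good. We show that
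$$F_i\ge\tfrac14\log(H_{i+1}/h).\tag{4.5}$$
Write $b=z_i$ and $\Delta=\bar R(z_i,z_{i+1})$. Then $R(x,b)\le H_i$ and $H_{i+1}\le R(x,b)+\Delta$. Below, $j$ ranges over the clusters meeting $A_i$, so that $\sum_jd_j\le h/100$.

Suppose first that $\Delta\le H_{i+1}/4$. Then $R(x,b)\ge3h/4$, and so $R(y_j,b)\ge h/2\ge r/2$. Consider a fresh walk from $x$. By (2.1) and (3.3), the probability that it hits $b$ before giving all of $A_i$ local time $\ell$ is at most
$$\sum_j(2d_j/h+5r^9)\le1/2.$$
A walk from $b$ reaches $x$ before $\sigma_b(r)$ with probability $1-e^{-r/R(x,b)}\ge r/(2H_i)$. Hence $q_r(b,A_i)\ge r/(4H_i)$, and
$$F_i\ge\frac\Delta{4H_i}\ge\frac{H_{i+1}-H_i}{4H_i}\ge\tfrac14\log(H_{i+1}/H_i).$$

Suppose instead that $\Delta>H_{i+1}/4$. Run a fresh walk from $b$ until it hits $x$. Continue until, for every $j$, it has subsequently hit $y_j$ and accumulated local time $r^{10}$ there. By (2.1) and (2.2), the mean local time spent at $b$ is at most
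$$R(x,b)+\sum_j(d_j+r^{10})\le2h.$$
Markov's inequality and (3.2) give $q_v(b,A_i)\ge\frac34-2nr^{10}\ge\frac12$ for all $v\ge8h$.

Since $v_0=32\Delta\ge8h$, there is a largest $k$ with $v_k\ge8h$. It satisfies $2^k>2\Delta/h>H_{i+1}/(2h)$. Therefore
$$F_i\ge\tfrac12\big(H_{i+1}/(2h)\big)^{1/2}\ge\tfrac14\log(H_{i+1}/h).$$
This proves (4.5) in both cases.

*Step 4: summation.* Since (4.5) holds for every good $h\in[H_i,H_{i+1}]$, we have
$$F_i\ge\frac14\int_{H_i}^{H_{i+1}}\mathbf 1_{\{h\text{ is good}\}}\frac{dh}h.$$
Summing over $i$ and using (4.4) gives $\sum_iF_i\ge\frac18\log(1/r)$ on $\mathcal B_{\rm near}$. The lemma now follows from (4.3). $\square$

*Proof of Proposition 2.1.* The bounds in Lemmas 4.1 and 4.2 do not depend on $\varepsilon$. Letting $\varepsilon\downarrow0$ in (4.1) gives $P(\mathcal B)\le Cr/\log(1/r)$. Insert this into (3.1). $\square$

## 5. Proofs of Theorem 1.1 and Corollary 1.2

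We return to the setting of the introduction and transfer Proposition 2.1 by taking traces on finite sets.

### 5.1. The upper bound

We use three standard facts; see [Ki, Chapters 8–10], [FOT, Section 6.2] and [CHK, Section 2].

- For finite $V\subseteq K$, the time change of $X$ by $\sum_{y\in V}L_t(y)$ is the walk of Section 2 on the network with effective resistance $R|_{V\times V}$, and the local times correspond.
- For each fixed $y$, almost surely $L_t(y)>0$ for all $t>T_y$.
- $E_xT_y+E_yT_x=R(x,y)$. In particular, $R\le2t_{\rm cov}$.

We first check that $\tau_{\rm cov}\le\tau_\ell$. By continuity and the occupation formula, $L_\cdot(y)$ is constant on any time interval whose range does not have $y$ in its closure. So $dL_t(y)$ is carried by $\{t:X_t=y\text{ or }X_{t-}=y\}$, simultaneously for all $y$. This measure has no atoms, and $X$ has only countably many jumps. Hence $L_t(y)>0$ implies $y\in X_{[0,t]}$.

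Next we check that $t_{\rm cov}<\infty$. By continuity, each $y$ has a neighbourhood $O$ with $P_y(\inf_OL_{\sigma_y(1)}\ge1/2)\ge1/2$. Also $E_y\sigma_y(1)=1$, by (2.2) and the occupation formula. Compactness and Wald's identity then give $\sup_xE_x\tau_\ell<\infty$.

*Proof of Theorem 1.1(a).* For finite $V\subseteq K$, let $\tau^V_\ell:=\inf\{t:\min_VL_t\ge\ell\}$ and $\tau_0^V:=\lim_{\ell\downarrow0}\tau^V_\ell$. Then $\tau_0^V\le\tau_{\rm cov}$ almost surely. Apply (2.2) to the trace on $V\cup\{a\}$ and integrate with respect to $\mu(da)$. This gives
$$E_xL_{\tau_0^V}(y)\le3t_{\rm cov},\qquad x,y\in V.$$

The mean number of jumps that the trace needs to cover $V$ is $\sum_yc_yE_xL_{\tau^V_0}(y)$. By the main theorem of [DLP], its maximum over $x\in V$ is at least $c(\sum_yc_y)(E\operatorname{osc}_V\phi)^2$. Hence $(E\operatorname{osc}_V\phi)^2\le Ct_{\rm cov}$.

It follows that, for a universal $C_0\ge2$, Assumption 1 holds once resistances and local times are divided by $C_0t_{\rm cov}$. Proposition 2.1 gives
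$$E_x\big(L_{\tau^V_\ell}(y)-L_{\tau^V_0}(y)\big)\le\frac{Ct_{\rm cov}}{\log(t_{\rm cov}/\ell)},\qquad x,y\in V.$$
Let $V$ increase to a dense set containing $x$ and $y$. By continuity, $\tau_\ell^V\uparrow\tau_\ell$. Fatou's lemma gives the same bound for $E_x(L_{\tau_\ell}(y)-L_{\tau_{\rm cov}}(y))$. It remains to integrate with respect to $\mu(dy)$. $\square$

### 5.2. Optimality and blanket times

*Proof of Theorem 1.1(b).* Take $R$ to be Euclidean distance and $\mu$ to be Lebesgue measure. By symmetry, assume $x\le1/2$. With probability at least $1/4$, the process hits $0$ before $2/3$, and then $\tau_{\rm cov}=T_1$.

Conditionally on this event, the first Ray–Knight theorem shows that $(L_{T_1}(1-u))_{u\le1/3}$ has the law of $(|B_u|^2/2)_{u\le1/3}$, where $B$ is a planar Brownian motion from the origin. By Spitzer's estimate [Sp], this process falls below $\ell$ somewhere in $[1/4,1/3]$ with probability at least $c/\log(1/\ell)$. In that case, $X$ must travel from $1$ back to $3/4$ between $\tau_{\rm cov}$ and $\tau_\ell$. The mean duration of this journey is a positive constant. $\square$

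*Proof of Corollary 1.2.* Rescale $R$ so that $t_{\rm cov}=1$. Passing to the limit in (2.6), as above, gives $\sup_xE_x\tau_1\le C$. The Markov property then gives $E_xe^{c\tau_k}\le2^k$ for all integers $k\ge1$.

If $\tau_\ell\le\ell/\delta$, then $\tau_{\rm bl}(\delta)\le\tau_\ell$. Thus $P_x(\tau_{\rm bl}(\delta)>k/\delta)\le2^ke^{-ck/\delta}$. Taking $\delta_0$ small and using monotonicity in $\delta$, we obtain $E_x\tau_{\rm bl}(\delta)^2\le C$ for $\delta\le\delta_0$. With $\ell=\sqrt\delta$, it follows that
$$E_x(\tau_{\rm bl}(\delta)-\tau_{\rm cov})\le E_x(\tau_{\sqrt\delta}-\tau_{\rm cov})+CP_x(\tau_1>\delta^{-1/2})^{1/2}\le\frac C{\log(1/\delta)}.$$

For the lower bound, consider the interval. On $\{\tau_{\rm cov}\ge\delta\}$ we have $\tau_{\rm bl}(\delta)\ge\tau_{\delta^2}$, and the complementary event has probability at most $Ce^{-c/\delta}$. Theorem 1.1(b) and the Cauchy–Schwarz inequality give $E_x(\tau_{\rm bl}(\delta)-\tau_{\rm cov})\ge c/\log(1/\delta)$ for every $x$. $\square$

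## 6. The exponent for the Brownian CRT

We now prove Theorem 1.3. Following [ACMM], we describe the local times by a squared Bessel snake. The new step is to analyse how the associated differential equation responds when its boundary is moved from $0$ to $\ell$. Put
$$\kappa:=\frac{\sqrt{17}-3}2,\qquad\beta:=\kappa+1,\qquad\text{so that }\beta(\beta+1)=4.$$

### 6.1. The snake and its hitting probabilities

The normalisation of the metric affects only $c_*$. So we let $\mathbf N$ be the excursion measure of trees with branching mechanism $u^2$, and take resistance equal to distance. Write $\rho$ for the root, $\mu$ for the mass measure and $|\mathcal T|$ for the total mass. Then
$$\mathbf N(|\mathcal T|\in dm)=\frac{dm}{2\sqrt\pi\,m^{3/2}},\qquad\mathbf N(1-e^{-|\mathcal T|})=1.$$

Under $P_\rho$, the field $L_{\sigma_y(v)}$ has the following description. Along the arc from $y$ to $\rho$, it is the diffusion $Z$ with generator $zf''+f'$, started from $v$. Given this, its restrictions to the subtrees off the arc are independent tree-indexed diffusions with generator $zf''$. For $v=0$, this is [ACMM, Lemma 2.12]. The general case follows from (2.4) and the additivity of squared Bessel processes. Note that $Z$ is half the squared modulus of a planar Brownian motion, and is symmetric with respect to Lebesgue measure.

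Let $\mathbb N_z$ be the excursion measure of the snake with spatial generator $zf''$, started from $z$. Write $\underline W$ for its minimum, and $\Lambda_\ell$ for its total exit local time from $(\ell,\infty)$, where $0<\ell<z$. We use the exit measure equation ([LG1, Chapter V], [DLG, Section 4.3]) and the special Markov property ([LG2, Appendix]); see also [ACMM, Section 4]. They give the following facts.

- The function $u(z)=\mathbb N_z(1-e^{-\theta\Lambda_\ell})$ solves $zu''=u^2$ on $(\ell,\infty)$, with $u(\ell+)=\theta$.
- The same holds under $e^{-|\mathcal T|}\mathbb N_z$, with $u^2$ replaced by that measure's branching mechanism $u^2+2u$.
- Almost everywhere, $\{\underline W<\ell\}\subseteq\{\Lambda_\ell>0\}\subseteq\{\underline W\le\ell\}$.

By the Keller–Osserman bound, these solutions are at most $Cz/(z-\ell)^2$. Letting $\theta\to\infty$, we find that
$$U_\ell(z):=\mathbb N_z(\Lambda_\ell>0),\qquad u_\ell(z):=\mathbb N_z\big(e^{-|\mathcal T|};\Lambda_\ell>0\big)$$
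solve $zU''=U^2$ and $zu''=u^2+2u$, respectively. Both blow up at $\ell$ and vanish at infinity. Scaling gives $U_\ell(z)=\ell^{-1}U_1(z/\ell)$. This is continuous in $\ell$, so the three events above agree almost everywhere.

As $\ell\downarrow0$, the two functions decrease to solutions $U_0$ and $u_0$, which correspond to the event $\{\underline W=0\}$. Scaling and the equation force $U_0(z)=2/z$, as in [ACMM, Section 4.3]. For all $\ell\ge0$, we have
$$U_\ell-1\le u_\ell\le U_\ell.\tag{6.1}$$

### 6.2. Linearisation

Put $q(z):=2(1+u_0(z))/z$. By (6.1),
$$\max\{4/z^2,\,2/z\}\le q(z)\le4/z^2+2/z.$$
Let $\chi$ be a positive decreasing solution of $\chi''=q\chi$ on $(0,\infty)$. Since $z^2q(z)\to\infty$, it decays faster than any power at infinity. Near zero, in the variable $\log z$, the equation is an integrable perturbation of the one with solutions $z^{-\beta}$ and $z^{\beta+1}$. We may therefore normalise $\chi$ so that $\chi(z)\sim z^{-\beta}$ as $z\downarrow0$. In particular, $\chi(z)\le Cz^{-\beta}$ everywhere.

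**Lemma 6.1.** *Let $\Delta_\ell:=u_\ell-u_0$. There is an $\alpha\in(0,\infty)$ such that $\ell^{-\kappa}\Delta_\ell\to\alpha\chi$ pointwise as $\ell\downarrow0$. Moreover, $\ell^{-\kappa}\Delta_\ell\le C\chi$ on $[2\ell,\infty)$ for small $\ell$.*

*Proof.* We have $\Delta_\ell\ge0$, and a zero would force $u_\ell\equiv u_0$ by uniqueness for the differential equation. So $\Delta_\ell>0$. For the same reason, $U_1(M)>2/M$ for all $M>1$.

Subtracting the equations gives $\Delta_\ell''=q\Delta_\ell+\Delta_\ell^2/z$. Both $\Delta_\ell$ and $\chi$ are convex and vanish at infinity, so their Wronskian vanishes there too. Thus $f_\ell:=\chi/\Delta_\ell$ satisfies
$$0\le f_\ell'(z)=\frac1{\Delta_\ell(z)^2}\int_z^\infty\Delta_\ell(y)^2\chi(y)\frac{dy}y\le Cz^{-\beta},\tag{6.2}$$
where the last inequality holds because $\Delta_\ell$ is decreasing.

For fixed $M>1$, scaling and (6.1) give
$$\ell^\kappa f_\ell(M\ell)\to a_M:=\frac{M^{-\beta}}{U_1(M)-2/M}\in(0,\infty).$$
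Now integrate (6.2) from $M\ell$ to a fixed $z>0$. Every limit point of $\ell^\kappa f_\ell(z)$ lies in $[a_M,a_M+CM^{-\kappa}]$. Since $M$ is arbitrary, the limit exists, is positive and finite, and does not depend on $z$. The uniform bound follows from $f_\ell(z)\ge f_\ell(2\ell)$ for $z\ge2\ell$. $\square$

### 6.3. Proof of Theorem 1.3

By Theorem 1.1 and the occupation formula,
$$E_\rho(\tau_\ell-\tau_{\rm cov})=\int\mu(dy)\int_0^\infty P_\rho\big(0<\min L_{\sigma_y(v)}<\ell\big)\,dv.$$
We now apply Bismut's decomposition. Under $\mathbf N(d\mathcal T)\mu(dy)$, the length $h$ of the arc from $y$ to $\rho$ is distributed according to Lebesgue measure. Given $h$, the subtrees off the arc form a Poisson process of intensity $2\,dt\,\mathbf N$.

Define a measure on pairs $(h,Z|_{[0,h]})$ by
$$\mathbb Q(\cdot):=\int_0^\infty dh\int_0^\infty dv\;E_v\Big(e^{-2\int_0^h(1+u_0(Z_t))\,dt}\,;\,\cdot\,\Big),$$
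and set $\Delta_\ell:=\infty$ on $(0,\ell]$. For $z>\ell$, we have $\mathbb N_z(1-e^{-|\mathcal T|}\mathbf 1_{\{\underline W>\ell\}})=1+u_\ell(z)$. The exponential formula therefore gives
$$I(\ell):=\mathbf N\big(e^{-|\mathcal T|}E_\rho(\tau_\ell-\tau_{\rm cov})\big)=\mathbb Q\Big(1-e^{-2\int_0^h\Delta_\ell(Z_t)\,dt}\Big).$$

Let
$$\Phi(z):=\int_0^\infty E_z\,e^{-2\int_0^h(1+u_0(Z_t))\,dt}\,dh.$$
The killing rate here is at least $\max\{2,4/z\}$, and $f(z)=z/3$ solves $zf''+f'-4f/z=-1$. By Itô's formula, $0<\Phi(z)\le\min\{1/2,z/3\}$. The symmetry of $Z$ then gives
$$\mathbb Q\Big(\int_0^h\chi(Z_t)\,dt\Big)=\int_0^\infty\chi\,\Phi^2\,dz\in(0,\infty).$$

The paths that come close to zero are negligible. Indeed, applying the strong Markov property on entry to $(0,2\ell]$,
$$\mathbb Q\big(\min_{[0,h]}Z\le2\ell\big)\le\frac{2\ell}3\int_0^\infty E_v\,e^{-2T_{(0,1]}}\,dv\le C\ell=o(\ell^\kappa).$$
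The integral is finite because its integrand decays exponentially in $\sqrt v$. On the remaining paths, Lemma 6.1 allows us to use dominated convergence. We conclude that
$$I(\ell)\sim2\alpha\,\ell^\kappa\int_0^\infty\chi\,\Phi^2\,dz.$$

Finally, let $g(\ell):=\mathbb E^{\mathcal T}(\tau_\ell-\tau_{\rm cov})$, which is non-decreasing in $\ell$. On a tree of mass $m$, local times scale by $m^{1/2}$ and times by $m^{3/2}$. Hence
$$I(\ell)=\frac1{2\sqrt\pi}\int_0^\infty e^{-m}g(\ell m^{-1/2})\,dm=\frac{\ell^2}{2\sqrt\pi}\int_0^\infty e^{-\ell^2s}g(s^{-1/2})\,ds.$$
So the Laplace transform of $s\mapsto g(s^{-1/2})$ at $\theta$ is asymptotic to a positive multiple of $\theta^{-(1-\kappa/2)}$ as $\theta\downarrow0$. Karamata's Tauberian theorem and the monotone density theorem give $g(s^{-1/2})\sim c_*s^{-\kappa/2}$ as $s\to\infty$, for some $c_*\in(0,\infty)$. This is the assertion of the theorem. $\square$
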